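\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{The Coherence Threshold for Blind Multilinear Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of magnitude of the number of separable components that can be identified from their mixture when only the coherences of the factors are known. Consider a decomposition of a $d$-partite function into $r$ separable terms, with coherences $\mu_1\le\dots\le\mu_d$ and $\mu_3<1$. We show that it is essentially unique and of minimal length whenever $r\mu_2\cdots\mu_d\le c/d$, where $c$ is an absolute constant. Nothing is assumed about the coefficients, the dimensions, or the competing decompositions. For equal coherences this allows $r$ of order $\mu^{-(d-1)}$. The condition of Lim and Comon allows order $\mu^{-1}$, and the later theorem of Lovitz and Petrov can be made to give order $\mu^{-\lfloor 2d/3\rfloor}$. Explicit examples show that the exponent $d-1$ is optimal for every $d\ge3$. For $d=3$ we also locate the constant to within a factor of two.
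\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{wo} questions arise when a function is modeled as a short sum of separable terms,
\begin{equation}\label{model}
f=\sum_{p=1}^r\lambda_p\,\varphi_{1p}\otimes\dots\otimes\varphi_{dp},\qquad \lambda_p\ne0,\quad\|\varphi_{kp}\|=1.
\end{equation}
\begin{itemize}
\item \textbf{Existence:} can noisy measurements be optimally fitted by such a sum?
\item \textbf{Uniqueness:} does the sum determine its terms?
\end{itemize}
Lim and Comon \cite{LC} approached both through the coherences $\mu_k=\max_{p\ne q}|\langle\varphi_{kp},\varphi_{kq}\rangle|$, which are easy to compute and have physical meaning. They obtained existence of a best bounded coherence approximation when $(r-1)\mu_1\cdots\mu_d<1$. Under a side condition on Kruskal ranks, they obtained uniqueness when
\begin{equation}\label{LCcond}
\sum_{k=1}^d\frac1{\mu_k}\ge2r+d-1.
\end{equation}
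These conditions are far apart. If all coherences equal $\mu$, the first allows about $\mu^{-d}$ terms and the second about $d/(2\mu)$.

We will show that uniqueness, too, is governed by a product. Number the modes so that $\mu_1\le\dots\le\mu_d$, and let
\[
\nu=\mu_2\mu_3\cdots\mu_d
\]
be the product of all coherences but the smallest. Our main result (Theorem~\ref{main}) is that if $d\ge3$, $\mu_3<1$, and
\begin{equation}\label{newcond}
r\nu\le c/d,
\end{equation}
then \eqref{model} is essentially unique and $\rank(f)=r$. The constant $c$ is absolute. The proof gives $c=10^{-24}$, which we have not tried to optimize.

The product $\nu$ is the right quantity (Theorem~\ref{sharp}). For each $d\ge3$ and $\mu\in(0,1)$ there is a decomposition with all coherences at most $\mu$ and at most $(16d^2/\mu)^{d-1}$ terms that is not even of minimal length. So for fixed $d$, the threshold is $\mu^{-(d-1)}$ up to constant factors. For arbitrary unequal coherences it is $\nu^{-1+o(1)}$ as $\nu\to0$. When $d=3$, the condition $(2r+1)\nu<1$ suffices and uniqueness can fail at $(r+1)\nu=1$ (Theorem~\ref{three}).

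The difficulty in proving \eqref{newcond} is that a competing decomposition need not be incoherent. Its factors may cluster at many different scales. We overcome this by changing the inner product on a subspace of small dimension. The change spreads out the competing factors and leaves most of the given ones nearly intact.

\section{Finite rank multipartite functions}

We follow the setting of \cite{LC}: $\varphi_{kp}\in L^2(X_k)$, and $\rank(f)$ is the least number of separable functions with sum $f$. Scalars are complex. The uniqueness results carry over to real scalars by complexification.

\begin{definition}
The decomposition \eqref{model} is \textbf{identifiable} if every expression of $f$ as a sum of at most $r$ nonzero separable functions consists of the same $r$ summands.
\end{definition}

Thus an identifiable decomposition is rank-retaining and essentially unique. Any two decompositions involve only finitely many vectors, so we may take all Hilbert spaces to be finite-dimensional.

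Inner products are linear in the first argument. We write $\Pi_U$ for the orthogonal projection onto $U$, $\|\cdot\|_F$ for the Frobenius norm, $\le$ for the usual order on Hermitian operators, and $[s]=\{1,\dots,s\}$. Two nonzero vectors are \emph{parallel} if they span the same line.

Let $\Phi_k=(\varphi_{k1},\dots,\varphi_{kr})$, with coherence $\mu(\Phi_k)$. From now on $\mu_k$ is any upper bound for the coherence:
\begin{equation}\label{bounds}
\mu(\Phi_k)\le\mu_k,\qquad0<\mu_1\le\dots\le\mu_d\le1,\qquad\nu=\mu_2\cdots\mu_d.
\end{equation}
For $K\subseteq[d]$ put $\varphi_{Kp}=\bigotimes_{k\in K}\varphi_{kp}$ and $\mu_K=\prod_{k\in K}\mu_k$. The family $(\varphi_{Kp})_p$ has coherence at most $\mu_K$. We may group the modes into blocks and regard each block as one mode. If the grouped decomposition is identifiable, then so is the original one.

\begin{lemma}\label{flat}
Suppose that $\sum_{p=1}^s\lambda_pg_p\otimes b_p=\sum_qh_q\otimes y_q$ with all $\lambda_p\ne0$. Let $V=\spn(g_p)$ and $W=\spn(h_q)$. Then
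\[
\dim(V+W)\le\dim W+s-\dim\spn(b_p).
\]
\end{lemma}
\begin{proof}
Apply all linear functionals to the second factor. The right side yields elements of $W$. The left side yields the image of a subspace of $\mathbb C^s$ of dimension $\dim\spn(b_p)$ under the surjection $\xi\mapsto\sum_p\lambda_p\xi_pg_p$ onto $V$. Hence $V\cap W$ has codimension at most $s-\dim\spn(b_p)$ in $V$.
\end{proof}

\section{Uniqueness of multilinear decompositions}

Condition \eqref{LCcond} comes from Kruskal's theorem \cite{Kruskal}, in the $d$-partite form of Sidiropoulos and Bro \cite{SB}. Kruskal's theorem has since been strengthened by Domanov and De Lathauwer \cite{DDL}, Lovitz and Petrov \cite{LP}, and Gubkin \cite{Gubkin}. Recent work gives algorithms under these criteria \cite{Sivan} and determines the border rank under Kruskal's \cite{BL}. We will use the following.

\begin{theorem}[Lovitz and Petrov {\cite[Theorem 2]{LP}}]\label{LPthm}
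Let $d\ge3$. The decomposition \eqref{model} is identifiable if, for every $S\subseteq[r]$ with $|S|\ge2$,
\[
\sum_{k=1}^d\dim\spn\{\varphi_{kp}:p\in S\}\ge2|S|+d-1.
\]
\end{theorem}

Combined with the Welch bound, this already improves \eqref{LCcond}, as we work out in Theorem~\ref{three}. For equal coherences, grouping the modes into three nearly equal blocks then gives identifiability when $(2r+1)\mu^{\lfloor2d/3\rfloor}<1$. This is the best exponent that we know how to extract from earlier work, and it is smaller than $d-1$ for every $d\ge4$. Theorem~\ref{sharp}, applied to three blocks, shows that no argument using only three blocks and their coherences can improve it.

Near-orthogonality has also been used in other ways. Derksen \cite{Derksen} proves uniqueness within a class of decompositions satisfying a strong orthogonality condition. Anandkumar, Ge, and Janzamin \cite{AGJ} give recovery algorithms for incoherent factors under further assumptions.

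\section{Coherence}

\subsection{Dimension counts via coherence}

The first lemma is standard. Its part (i) is the computation behind the Welch bound \cite{Welch}.

\begin{lemma}\label{welch}
Let $v_1,\dots,v_m$ be unit vectors in a Hilbert space $Y$.
\begin{enumerate}
\item[(i)] Put $\Sigma=\sum_iv_iv_i^*$ and $\varepsilon=\sum_{i\ne j}|\langle v_i,v_j\rangle|^2$. Then
\[
\|I_Y-\Sigma\|_F^2=\dim Y-m+\varepsilon,\qquad\dim Y\ge\frac{m^2}{m+\varepsilon}\ge m-\varepsilon.
\]
\item[(ii)] Suppose that the $v_i$ have coherence at most $\alpha$, and let $F$ be the matrix with columns $v_i$. If $\dim U=u$ and $0\le D\le\Pi_U$, then
\[
\|F^*DF\|_F\le\sqrt u+m\alpha,\qquad\sum_i\|\Pi_Uv_i\|^2\le u+\sqrt u\,m\alpha.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $\tr\Sigma=m$, $\tr\Sigma^2=m+\varepsilon$, and the Cauchy--Schwarz inequality. For (ii), we have $0\le F^*DF\le F^*F=I+E$ with $\|E\|_F\le m\alpha$. As $F^*DF$ has rank at most $u$, its nonzero eigenvalues are bounded by the corresponding largest eigenvalues of $I+E$. This gives the first inequality. The second follows from $\tr(F^*\Pi_UF)\le\sqrt u\,\|F^*\Pi_UF\|_F$.
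\end{proof}

\subsection{A change of metric}

The next lemma is a variant of the radial isotropic position of Barthe \cite{Barthe} and Forster \cite{Forster}, and it uses the same kind of logarithmic potential. We ask only for an upper bound on the frame operator. In return, no general position is needed, and the transformation is the identity off a small subspace.

\begin{lemma}\label{scale}
Let $E_1,\dots,E_N$ be subspaces of a finite-dimensional Hilbert space, with weights $\rho_i>0$. There are a subspace $U$ and a Hermitian operator $R$ with $I-\Pi_U\le R\le I$ such that
\[
\sum_i\rho_i\Pi_{RE_i}\le I,\qquad\dim U\le\sum_i\rho_i\tr(\Pi_U\Pi_{E_i}).
\]
\end{lemma}
\begin{proof}
Let the columns of $Z_i$ be an orthonormal basis of $E_i$. For $\eta>0$, maximize
\[
\log\det S-\sum_i\rho_i\log\det(\eta I+Z_i^*SZ_i)
\]
over positive definite $S\le I$. The sum is bounded and $\log\det S\to-\infty$ as $S$ becomes singular, so a maximizer $S$ exists. Let $R_\eta=S^{1/2}$, let $\Pi_\eta$ be the projection onto the range of $I-S$, and put
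\[
M_i=R_\eta Z_i(\eta I+Z_i^*R_\eta^2Z_i)^{-1}Z_i^*R_\eta.
\]
For Hermitian $D$, the derivative of the objective along $S+\tau R_\eta DR_\eta$ at $\tau=0$ is $\tr D-\sum_i\rho_i\tr(DM_i)$. This path is feasible for small $\tau>0$ if $D\le0$, and also if $D=\Pi_\eta$. Therefore
\begin{equation}\label{kkt}
\sum_i\rho_iM_i\le I,\qquad\tr\Pi_\eta\le\sum_i\rho_i\tr(\Pi_\eta M_i).
\end{equation}
We have $\tr M_i\le\dim E_i$. Since $R_\eta(I-\Pi_\eta)=I-\Pi_\eta$ and $Z_i^*SZ_i\le I$, it follows that
\[
\tr(\Pi_\eta M_i)\le\dim E_i-(1+\eta)^{-1}\tr\bigl((I-\Pi_\eta)\Pi_{E_i}\bigr).
\]
Let $\eta\to0$ along a sequence on which $R_\eta\to R$ and $\Pi_\eta\to\Pi_U$. We obtain $I-\Pi_U\le R\le I$ and the bound on $\dim U$.

Finally, fix $\eta_0>0$. For $\eta\le\eta_0$, replacing $\eta I$ by $\eta_0I$ in $M_i$ only decreases $M_i$. So \eqref{kkt} gives, in the limit,
\[
\sum_i\rho_iRZ_i(\eta_0I+Z_i^*R^2Z_i)^{-1}Z_i^*R\le I.
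\]
As $\eta_0\to0$, the $i$th term tends to $\rho_i\Pi_{RE_i}$.
\end{proof}

\subsection{Recovering one factor via coherence}

The heart of the proof is a rigidity statement. If the span of some separable vectors nearly contains the span of an incoherent family, then most of the factors in one mode agree exactly.

\begin{lemma}\label{match}
Let $a_1,\dots,a_s\in H$ and $c_1,\dots,c_s\in H'$ be unit vectors with coherences at most $\alpha\in(0,\frac18]$ and $\gamma\in(0,10^{-6}]$ respectively. Let $x_q\in H$ and $z_q\in H'$, $q\in[s']$, be arbitrary unit vectors, where $s'\le s$. Put $V=\spn(a_p\otimes c_p)$ and $W=\spn(x_q\otimes z_q)$. Suppose that
\[
\dim(V+W)\le\dim W+\delta,\qquad n:=10^7(\delta+s^2\alpha^2\gamma^2)\le10^{-3}\alpha^{-2}.
\]
Call $q$ \emph{matched} if $z_q$ is parallel to some $c_p$ and to no $z_{q'}$ with $q'\ne q$. Then at most $600n$ indices are unmatched.
\end{lemma}

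\begin{proof}
Let $Q$ be the set of unmatched indices, and assume that $t=|Q|\ge1$. Put $\ell=3600$ and $L=1/(100\gamma)$.

\emph{Step 1: The new metric.}
For $q\in Q$, choose $\Gamma_q\subseteq[s]$ of size $\min(\ell,s)$ so as to minimize the distance from $z_q$ to $\spn\{c_p:p\in\Gamma_q\}$. Let $E_q$ be the span of $x_q$ and the $a_p$ with $p\in\Gamma_q$. Apply Lemma~\ref{scale} to three families of subspaces of $H$:
\begin{itemize}
\item the lines $\mathbb Ca_p$, $p\in[s]$, with weight $1/L$;
\item the lines $\mathbb Cx_q$, $q\in Q$, with weight $n/t$;
\item the spaces $E_q$, $q\in Q$, with weight $n/((\ell+1)t)$.
\end{itemize}
Write $\hat y=Ry/\|Ry\|$, with $\hat y=0$ if $Ry=0$. Then
\begin{equation}\label{frames}
\sum_p\hat a_p\hat a_p^*\le LI,\qquad
\sum_{q\in Q}\hat x_q\hat x_q^*\le\frac tnI,\qquad
\sum_{q\in Q}\Pi_{RE_q}\le\frac{(\ell+1)t}nI.
\end{equation}
By Lemmas~\ref{scale} and \ref{welch}(ii), the dimension $u$ of $U$ satisfies
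\[
u\le2n+(u+\sqrt u\,s\alpha)/L\le2n+10^{-4}u+0.04\sqrt{un}.
\]
Hence $u\le3n$ and $\sqrt u\,\alpha\le1/16$.

Call $p$ \emph{bad} if $\|\Pi_Ua_p\|^2>1/8$, and \emph{good} otherwise. If there are $m$ bad indices, Lemma~\ref{welch}(ii) gives $m/8\le u+m/16$. So there are at most $48n$ of them. Since $I-R$ vanishes on $U^\perp$, we have $0\le I-R^2\le\Pi_U$. Thus for distinct good indices $p,p'$,
\begin{equation}\label{good}
\|Ra_p\|^2\ge\frac78,\qquad|\langle\hat a_p,\hat a_{p'}\rangle|\le\frac87\Bigl(\alpha+\frac18\Bigr)\le\frac27.
\end{equation}

\emph{Step 2: The frame operator is close to the identity.}
Let
\[
Y=(R\otimes I)(V+W),\qquad g_p=\hat a_p\otimes c_p\in Y,\qquad\Sigma=\sum_pg_pg_p^*.
\]
We estimate $\varepsilon=\sum_{p\ne p'}|\langle g_p,g_{p'}\rangle|^2$. By \eqref{frames}, the pairs containing a bad index contribute at most $96nL\gamma^2$. If $F$ has columns $a_p$, then by Lemma~\ref{welch}(ii) the off-diagonal part of $F^*R^2F=F^*F-F^*(I-R^2)F$ has Frobenius norm at most $2s\alpha+\sqrt u$. With \eqref{good}, this yields
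\[
\varepsilon\le0.96\,\gamma n+\tfrac{64}{49}\bigl(2s\alpha\gamma+\gamma\sqrt{3n}\bigr)^2\le1.5\cdot10^{-6}n.
\]

Let $s_1\ge s-48n$ be the number of nonzero $g_p$. We have $\dim V\ge s-s^2\alpha^2\gamma^2$ by Lemma~\ref{welch}(i), and $\dim(V+W)\le s+\delta$. So $V$ has codimension at most $10^{-7}n$ in $V+W$, and $\dim Y\le s_1+10^{-7}n$. Lemma~\ref{welch}(i) now gives
\begin{equation}\label{HS}
\|I_Y-\Sigma\|_F^2\le1.6\cdot10^{-6}n.
\end{equation}
It also gives $\dim Y\ge s_1-\varepsilon$, and therefore
\begin{equation}\label{lowW}
\dim(R\otimes I)W\ge\dim Y-\delta\ge s-49n.
\end{equation}

\emph{Step 3: Residuals.}
Say that $p$ is \emph{close} to $q\in Q$ if $|\langle\hat x_q,\hat a_p\rangle|^2>2/3$. By \eqref{good}, at most one good index is close to a given $q$: for two of them, the two squared inner products would have sum at most $1+2/7<4/3$. By \eqref{frames}, the number of close pairs $(p,q)$ with $p$ bad is at most $\frac32\cdot48n\cdot t/n=72t$. Hence all but at most $t/8$ indices $q\in Q$ have at most $600$ close indices. Call these $q$ \emph{typical}.

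Fix a typical $q$ with $x:=\hat x_q\ne0$, and write $\Gamma=\Gamma_q$. Decompose
\[
z_q=v+\sum_{p\in\Gamma}\zeta_pc_p,\qquad v\perp c_p\text{ for all }p\in\Gamma.
\]
Put $\theta_p=|\langle x,\hat a_p\rangle|^2$ and $y_p=x-\langle x,\hat a_p\rangle\hat a_p$. Then $y_p\perp\hat a_p$ and $\|y_p\|^2=1-\theta_p$. Define the residual
\[
w_q=x\otimes z_q-\sum_{p\in\Gamma}\zeta_p\langle x,\hat a_p\rangle g_p=x\otimes v+\sum_{p\in\Gamma}\zeta_p\,y_p\otimes c_p.
\]
It lies in both $Y$ and $RE_q\otimes H'$. We claim that
\begin{equation}\label{resid}
\langle\Sigma w_q,w_q\rangle\le\tfrac34\|w_q\|^2.
\end{equation}

Let $b^2=\sum_{p\in\Gamma}|\zeta_p|^2\|y_p\|^2$. Expanding the square gives
\begin{equation}\label{wnorm}
\|w_q\|^2\ge(1-\ell\gamma)(\|v\|^2+b^2)\ge0.99\,(\|v\|^2+b^2).
\end{equation}
Next let $\kappa=\max_{p\in[s]}|\langle v,c_p\rangle|$. We show that $b^2\ge900\kappa^2$. If $\kappa>0$, it is attained at some $p_0\notin\Gamma$, and so $|\Gamma|=\ell$. Exchanging $p\in\Gamma$ for $p_0$ cannot improve the approximation to $z_q$. Hence
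\[
\|v\|^2\le\|v+\zeta_pc_p-\langle v,c_{p_0}\rangle c_{p_0}\|^2\le\|v\|^2+|\zeta_p|^2-\kappa^2+2\gamma\kappa|\zeta_p|,
\]
and $|\zeta_p|\ge(1-\gamma)\kappa$. At least $3000$ indices $p\in\Gamma$ are not close to $q$, and these have $\|y_p\|^2\ge1/3$. So $b^2\ge900\kappa^2$.

Consider the seminorm $\|g\|_\Sigma=\langle\Sigma g,g\rangle^{1/2}$. By \eqref{frames}, $\sum_p\theta_p\le L$. The Gram matrix of the vectors $\sqrt{\theta_p}\,c_p$, with $p$ not close to $q$, has diagonal entries at most $2/3$. Its off-diagonal part has norm at most $\gamma\sum_p\theta_p\le0.01$. Treating the close indices separately, we get
\[
\|x\otimes v\|_\Sigma^2=\sum_p\theta_p|\langle v,c_p\rangle|^2\le\bigl(\tfrac23+0.01\bigr)\|v\|^2+600\kappa^2\le0.68\,(\|v\|^2+b^2).
\]
Since $y_p\perp\hat a_p$, \eqref{frames} also gives $\|y_p\otimes c_p\|_\Sigma^2\le\gamma^2L\|y_p\|^2$. Therefore
\[
\Bigl\|\sum_{p\in\Gamma}\zeta_p\,y_p\otimes c_p\Bigr\|_\Sigma\le\gamma\sqrt{L\ell}\;b\le0.006\,b.
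\]
Adding, $\|w_q\|_\Sigma^2\le0.7\,(\|v\|^2+b^2)$. With \eqref{wnorm}, this proves \eqref{resid}.

\emph{Step 4: Most residuals vanish.}
Let $Q_1$ be the set of typical $q$ with $\hat x_q\ne0$ and $w_q\ne0$. For $q\in Q_1$ put $\tilde w_q=w_q/\|w_q\|$. By \eqref{resid}, $\|(I_Y-\Sigma)\tilde w_q\|\ge1/4$. By \eqref{frames},
\[
\sum_{q\in Q_1}\tilde w_q\tilde w_q^*\le\sum_{q\in Q}\Pi_{RE_q}\otimes I\le\frac{(\ell+1)t}nI.
\]
Using \eqref{HS}, we conclude that
\[
|Q_1|\le16\sum_{q\in Q_1}\|(I_Y-\Sigma)\tilde w_q\|^2\le\frac{16(\ell+1)t}n\|I_Y-\Sigma\|_F^2\le\frac t8.
\]
So at least $3t/4$ indices $q\in Q$ are typical and satisfy $\hat x_q=0$ or $w_q=0$. Let $Q_0$ be the set of these.

\emph{Step 5: Counting.}
Let $P_0$ consist of the indices $p$ of the following two kinds:
\begin{itemize}
\item $c_p$ is parallel to at least two of the $z_q$;
\item $\hat a_p$ is nonzero and parallel to some $\hat a_{p'}$ with $p'\ne p$.
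\end{itemize}
There are at most $t/2$ of the first kind. By \eqref{good}, a class of mutually parallel $\hat a_p$ contains at most one good index. So there are at most $96n$ of the second kind.

Let $q\in Q_0$ with $\hat x_q\ne0$. By \eqref{wnorm}, $v=0$ and $b=0$. Thus $z_q=\sum_p\zeta_pc_p$, and $\hat a_p$ is parallel to $\hat x_q$ whenever $\zeta_p\ne0$. If only one $\zeta_p$ is nonzero, then $p$ is of the first kind, because $q$ is unmatched. If several are nonzero, the corresponding indices are all of the second kind.

It follows that $\hat x_q\otimes z_q\in\spn\{g_p:p\in P_0\}$ for every $q\in Q_0$. Hence
\[
\dim(R\otimes I)W\le s'-|Q_0|+|P_0|\le s-t/4+96n.
\]
Comparison with \eqref{lowW} gives $t\le580n$.
\end{proof}

\subsection{Uniqueness and minimality via coherence}

We apply Lemma~\ref{match} once for each mode, with a flattening adapted to that mode.

\begin{proposition}\label{common}
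Let $d\ge3$. Let $\varphi_{kp}$, $p\in[s]$, be unit vectors satisfying \eqref{bounds}, with $\mu_d\le10^{-6}$ and $ds\nu\le10^{-12}$. Suppose that $s\ge1$, $s'\le s$, and
\[
\sum_{p=1}^s\lambda_p\,\varphi_{1p}\otimes\dots\otimes\varphi_{dp}=\sum_{q=1}^{s'}\lambda'_q\,\psi_{1q}\otimes\dots\otimes\psi_{dq},
\]
where all $\lambda_p\ne0$ and the $\psi_{kq}$ are unit vectors. Then there are $p$ and $q$ such that $\psi_{kq}$ is parallel to $\varphi_{kp}$ for every $k$.
\end{proposition}

\begin{proof}
Fix $k$, and list the other modes as $l_1<\dots<l_{d-1}$. Put
\[
A=\{l_2,l_4,\dots\},\qquad B=\{l_1,l_3,\dots\},\qquad K=A\cup\{k\}.
\]
Pairing consecutive modes shows that $\mu_B\le\mu_A\le\mu_B/\mu_{l_1}$. Any product of $d-1$ of the bounds $\mu_l$ is at most $\nu$. Therefore
\begin{equation}\label{split}
\mu_B^2\le\mu_A\mu_B\le\nu,\qquad\mu_K^2\le\mu_A^2\mu_k\le\mu_A\mu_B\mu_k/\mu_{l_1}\le\nu.
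\end{equation}
Let $V=\spn(\varphi_{Kp})$ and $W=\spn(\psi_{Kq})$. Lemmas~\ref{flat} and \ref{welch}(i) give
\begin{equation}\label{VW}
\dim(V+W)\le\dim W+s^2\mu_B^2,\qquad\dim V\ge s-s^2\mu_K^2.
\end{equation}
In particular, $s'\ge\dim W\ge s-2s^2\nu\ge s/2$.

Apply Lemma~\ref{match} with $a_p=\varphi_{Ap}$, $c_p=\varphi_{kp}$, $x_q=\psi_{Aq}$, $z_q=\psi_{kq}$, and with $\alpha=\mu_A$, $\gamma=\mu_k$, $\delta=s^2\mu_B^2$. By \eqref{split},
\[
n\alpha^2\le2\cdot10^7(s\nu)^2\le10^{-3},\qquad600n\le1.2\cdot10^{10}s^2\nu\le0.012\,s/d.
\]
Do this for every $k$ and discard all unmatched indices. There remain a set $Q^*\subseteq[s']$ with $|Q^*|\ge0.48s$, and injections $\sigma_k:Q^*\to[s]$, such that $\psi_{kq}$ is parallel to $\varphi_{k,\sigma_k(q)}$.

We must show that the injections agree somewhere. Fix $k$ again. Let $Q'$ be the set of $q\in Q^*$ for which the values $\sigma_l(q)$, $l\in K$, are not all equal. Consider the unit vectors $\varphi_{Kp}$, $p\in[s]$, and $\psi_{Kq}$, $q\in Q'$, all of which lie in $V+W$.

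By injectivity, their mutual inner products have modulus at most $\mu_K$, except for the pairs $(p,q)$ with $p\in\{\sigma_l(q):l\in K\}$. If this set has $j\ge2$ elements, each of the $j$ exceptional inner products has modulus at most $10^{-6(j-1)}$. The sum of squares in Lemma~\ref{welch}(i) is thus at most $4s^2\nu+|Q'|/2$. With \eqref{VW}, we obtain
\[
s+|Q'|/2-4s^2\nu\le\dim(V+W)\le s+s^2\nu,
\]
so $|Q'|\le10s^2\nu$.

Since $10ds^2\nu<0.48s$, some $q\in Q^*$ lies outside $Q'$ for every $k$. Now $K$ contains both $k$ and $l_2$. We have $l_2=3$ when $k\le2$, and $l_2=2$ when $k\ge3$. Hence $\sigma_1(q)=\dots=\sigma_d(q)$.
\end{proof}

\begin{theorem}\label{main}
Let $d\ge3$, and let the decomposition \eqref{model} satisfy \eqref{bounds}. If $\mu_3<1$ and
\[
r\,\mu_2\mu_3\cdots\mu_d\le10^{-24}/d,
\]
then it is identifiable.
\end{theorem}

\begin{proof}
Put $\gamma_0=10^{-6}$. We first reduce to small coherences by grouping modes.

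Suppose that $\mu_3\cdots\mu_d>\gamma_0$. Then $r\mu_2<1$, so $\Phi_1$ and $\Phi_2$ have diagonally dominant Gram matrices and are linearly independent. The vectors of the block $\{3,\dots,d\}$ are pairwise nonparallel, since $\mu_3<1$. Theorem~\ref{LPthm} applies to these three blocks, and we are done.

Suppose then that $\mu_3\cdots\mu_d\le\gamma_0$. Go through the modes $1,\dots,d$ in order, closing a block as soon as the product of its bounds is at most $\gamma_0$. We claim that at least three blocks are closed. This is clear if $\mu_2\le\gamma_0$. If $\mu_2>\gamma_0$ and at most two blocks are closed, consider the contributions to $\nu$:
\begin{itemize}
\item a first block $\{1,\dots,j\}$ contributes $\mu_2\cdots\mu_j\ge\mu_1\cdots\mu_{j-1}>\gamma_0$;
\item a second block contributes more than $\gamma_0^2$;
\item the leftover modes contribute more than $\gamma_0$.
\end{itemize}
Thus $\nu>\gamma_0^4$, contrary to hypothesis.

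Append the leftover modes to the last block. The product of the bounds in each block now lies in $[\gamma_0^2\mu_1,\gamma_0]$. So the product over all blocks but one is at most $\nu/\gamma_0^2$. After grouping and reordering, we may therefore assume that $\mu_d\le10^{-6}$ and $dr\nu\le10^{-12}$.

Let $f$ be a sum of $r'\le r$ nonzero separable functions. Suppose that $j$ of them are parallel to terms of \eqref{model}. Subtract these from both expressions for $f$. This leaves $s\ge r-j$ terms of \eqref{model} with nonzero coefficients, and $s'=r'-j\le s$ competing terms, none parallel to a term of \eqref{model}. Proposition~\ref{common} forces $s=0$. Hence $j=r'=r$, and each term of \eqref{model} equals exactly one competing term.
\end{proof}

The hypothesis $\mu_3<1$ cannot be dropped. If all terms have the same factors in modes $3,\dots,d$, then \eqref{model} is a matrix decomposition, and it is not identifiable for $r\ge2$.

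\subsection{Sharpness}

Linear dependence among the products of $d-1$ factors is a known obstruction to uniqueness \cite{LS}. We need such a dependence with few terms and small coherence. The construction below follows the idea of the pseudorandom graphs without short odd cycles of Alon \cite{Alon} and Alon and Kahale \cite{AK}, with prime fields in place of BCH codes.

We use Weil's bound \cite[Theorem 5.38]{LN}. If $N$ is prime, $\omega=\exp(2\pi i/N)$, and $g\in\mathbb F_N[t]$ has $1\le\deg g<N$, then $|\sum_{t\in\mathbb F_N}\omega^{g(t)}|\le(\deg g-1)\sqrt N$.

\begin{theorem}\label{sharp}
Let $d\ge3$ and $\mu\in(0,1)$, and let $m_2,\dots,m_d$ be positive integers with sum $m$. There is a decomposition \eqref{model} with $\Phi_1$ orthonormal and
\[
\mu(\Phi_k)\le\mu^{m_k}\quad(k\ge2),\qquad r\le(16m^2)^m\mu^{-m},\qquad\rank(f)<r.
\]
Moreover, for fixed $d$ and arbitrary bounds as in \eqref{bounds}, there is a decomposition obeying those bounds with $\rank(f)<r\le\nu^{-1-o(1)}$, uniformly as $\nu\to0$.
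\end{theorem}

\begin{proof}
Choose a prime $N$ with $8m^2/\mu\le N\le16m^2/\mu$. Let $S$ be the set of nonzero squares in $\mathbb F_N$, and $S'$ the set of nonsquares. Index the terms by the $r=N^m$ polynomials $h\in\mathbb F_N[t]$ with $\deg h\le m$ and $h(0)=0$. Define unit vectors
\[
\chi_h=\frac2{N-1}\bigl(\omega^{h(x)-h(y)}\bigr)_{(x,y)\in S\times S'}.
\]
Each of $S$ and $S'$ is covered twice by a map $t\mapsto\xi t^2$, $t\ne0$. So if $1\le\deg g\le m$, the sum of $\omega^{g(x)}$ over either set has modulus at most $\frac12((2m-1)\sqrt N+1)\le m\sqrt N$. Hence the $\chi_h$ have coherence at most $4m^2N/(N-1)^2\le\mu$.

The entry of $\sum_h\chi_h^{\otimes m}$ at $(x_1,y_1,\dots,x_m,y_m)$ vanishes unless $\sum_ix_i^j=\sum_iy_i^j$ for $j=1,\dots,m$. By Newton's identities, these equations make the multisets $\{x_i\}$ and $\{y_i\}$ equal. This is impossible, as $S$ and $S'$ are disjoint. So $\sum_h\chi_h^{\otimes m}=0$.

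Take orthonormal vectors $\varphi_{1h}=\mathbf e_h$, and let $\varphi_{kh}=\chi_h^{\otimes m_k}$ for $k\ge2$. Then
\[
f=\sum_h\mathbf e_h\otimes\chi_h^{\otimes m}=\sum_{h\ne0}(\mathbf e_h-\mathbf e_0)\otimes\chi_h^{\otimes m}
\]
has rank less than $r$.

For the last assertion, put $\Lambda=\log(1/\nu)$, $\mu=\exp(-\sqrt\Lambda)$, and $m_k=1+\lfloor\Lambda^{-1/2}\log(1/\mu_k)\rfloor$. Then $\mu^{m_k}\le\mu_k$ and $m\le\sqrt\Lambda+d$. Thus $\log r\le\Lambda+O_d(\sqrt\Lambda\log\Lambda)$.
\end{proof}

Taking all $m_k=1$ shows that the exponent $d-1$ is optimal. Other choices show that Theorem~\ref{main} is sharp up to a constant whenever the $\mu_k$ are fixed integer powers of a common parameter.

\subsection{Tripartite functions}

For $d=3$, a much better constant follows from Theorem~\ref{LPthm} and the Welch bound. The accompanying example uses the equiangular frames built from quadratic residues \cite{XZG}.

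\begin{theorem}\label{three}
Let $d=3$, and assume \eqref{bounds}. If $\mu_3<1$ and $(2r+1)\mu_2\mu_3<1$, then \eqref{model} is identifiable. On the other hand, for every prime $r\equiv3\pmod4$ there is a nonidentifiable decomposition with $\Phi_1$ orthonormal and $\mu(\Phi_2)=\mu(\Phi_3)=(r+1)^{-1/2}$.
\end{theorem}

\begin{proof}
Let $S\subseteq[r]$ have size $s\ge2$, and put $\delta_k=s-\dim\spn\{\varphi_{kp}:p\in S\}$. By Lemma~\ref{welch}(i),
\[
\mu_k^2\ge\frac{\delta_k}{(s-1)(s-\delta_k)}.
\]
Suppose that the condition of Theorem~\ref{LPthm} fails for $S$, that is, $\delta_1+\delta_2+\delta_3\ge s-1$. Put $\delta=\max(\delta_1,\delta_2)$. Since $\mu_3<1$, we have $\delta_3\le s-2$, and so $\delta\ge1$.

If $\delta\ge(s-1)/3$, then $\mu_2\mu_3\ge\mu_2^2\ge1/(2s+1)$. Otherwise $s\ge5$ and $\delta_3\ge s-1-2\delta$, whence
\[
\mu_2^2\mu_3^2\ge\frac{\delta(s-1-2\delta)}{(s-1)^2(s-\delta)(2\delta+1)}\ge\frac1{(2s+1)^2}.
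\]
To check the last inequality, note that $(2s+1)^2\delta(s-1-2\delta)-(s-1)^2(s-\delta)(2\delta+1)$ is concave in $\delta$. It vanishes at $\delta=(s-1)/3$ and equals $s(s+5)(s-4)>0$ at $\delta=1$. Both cases contradict the hypothesis.

For the example, let $T\subseteq\mathbb F_r$ be the set of squares including $0$. Put $\omega=\exp(2\pi i/r)$ and $\chi_p=|T|^{-1/2}(\omega^{px})_{x\in T}$ for $p\in\mathbb F_r$. The quadratic Gauss sum gives $\sum_{x\in T}\omega^{px}=\frac12(1\pm i\sqrt r)$ for $p\ne0$. So the coherence is $(r+1)^{-1/2}$. As $-1$ is a nonsquare, the matrix $M=\sum_p\chi_p\otimes\chi_p$ has only one nonzero entry, and is therefore separable. Thus
\[
\sum_p\mathbf e_p\otimes\chi_p\otimes\chi_p=\mathbf e_0\otimes M+\sum_{p\ne0}(\mathbf e_p-\mathbf e_0)\otimes\chi_p\otimes\chi_p
\]
exhibits two different decompositions with $r$ terms.
\end{proof}

\subsection{Existence and uniqueness via coherence}

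Our conditions imply $(r-1)\mu_1\cdots\mu_d<1$. Under that inequality, \cite[Section VIII-A]{LC} shows that the infimum of $\|\hat f-\sum_p\lambda_p\varphi_{1p}\otimes\dots\otimes\varphi_{dp}\|$, taken over $\lambda\in\mathbb C^r$ and unit factors with $\mu(\Phi_k)\le\mu_k$, is attained. Combining the two results gives the following.

\begin{corollary}
Let $X_1,\dots,X_d$ be finite sets for which the constraints $\mu(\Phi_k)\le\mu_k$ are feasible. Suppose that $r,\mu_1,\dots,\mu_d$ satisfy the sufficient condition of Theorem~\ref{main} or Theorem~\ref{three}. Then every $\hat f$ has a bounded coherence best rank-$r$ approximation. The decomposition of each such approximation, with zero terms omitted, is identifiable.
\end{corollary}

The uniqueness here concerns the decomposition of a minimizer. There may be several minimizers, as $\hat f=\mathbf e_1^{\otimes d}+\mathbf e_2^{\otimes d}$ with $r=1$ shows.

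\section{Applications}

In the antenna array model of \cite[Section IX]{LC}, two coherences measure the angular separation of the paths, and the third measures the correlation of the signals. By Theorem~\ref{three}, $r$ paths are identifiable once all three are below $1$ and the product of the two largest is below $1/(2r+1)$. For example, coherences of $0.05$ permit $199$ paths, whereas \eqref{LCcond} permits $29$.

Theorem~\ref{main} describes what further diversities are worth: each one multiplies the number of identifiable paths by the reciprocal of a coherence, up to a factor depending only on $d$. Likewise, if the mixing vectors of independent sources have coherence $\mu$, the cumulant of order $d$ identifies on the order of $\mu^{-(d-1)}$ sources, provided their cumulants of that order are nonzero.

\section{Further work}

We have determined the order of the threshold, but not its constant. The constant in Theorem~\ref{main} is too small for numerical use. Its factor $1/d$ comes only from adding the exceptional sets of the $d$ modes in Proposition~\ref{common}, and we do not know whether it is needed. For $d=3$, it remains open whether $r\mu_2\mu_3\le1-o(1)$ suffices as the coherences tend to zero.

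\end{document}
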